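\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\CP{\mathbb P}
\newcommand\M{\mathscr M}
\newcommand\eps{\varepsilon}
\newcommand\an{\mathrm{an}}
\newcommand\FS{\mathrm{FS}}
\newcommand\Sk{\mathrm{Sk}}
\newcommand\Id{\mathrm{Id}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\title[The strong comparison property and the SYZ discriminant]{The strong comparison property and the shape of the SYZ discriminant on Calabi-Yau hypersurfaces}
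\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the standard maximal degeneration of Calabi-Yau hypersurfaces in a product of projective spaces, with any polarization, we construct a retraction onto the essential skeleton such that the non-archimedean Calabi-Yau potential is constant on all its fibers, singular ones included. Any retraction agrees with this one wherever it makes the metric semi-flat.

We then prove that in every dimension $n\ge3$ its discriminant is not piecewise-affine, provided there are at least two factors and they are not all lines. The strong comparison property conjectured by Pille-Schneider therefore fails, for instance for every polarization of the bicubic threefold.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,L)$ be a polarized, maximally degenerate Calabi-Yau variety of dimension $n$ over $\C((t))$. The Berkovich space $X^{\an}$ contains the essential skeleton $\Sk(X)$, which Kontsevich and Soibelman \cite{KS} proposed as the base of the SYZ fibration. Let $\mu_0$ be its Lebesgue measure, with total mass $(L^n)$. By \cite{BFJ}, the equation
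$$\MA(\phi)=\mu_0$$
has a continuous plurisubharmonic (psh) solution $\phi$ on $L^{\an}$, unique up to a constant, called the non-archimedean Calabi-Yau metric.

Li \cite{Li2} showed that the metric SYZ conjecture follows if the potential of $\phi$ factors through a retraction over the open maximal faces of $\Sk(X)$. Using a theorem of Blum and Liu \cite{BL}, he has since proved such a factorization for all maximal degenerations over an open set of full measure, which suffices for that purpose \cite{Li3}. This gives no control in codimension one. Pille-Schneider's \emph{strong comparison property} \cite[\S3.4]{PS} asks for such control: there should be a retraction $\rho:X^{\an}\to\Sk(X)$ which, away from a piecewise-affine set of codimension two, is an affinoid torus fibration making $\phi$ semi-flat. He conjectures that it always holds, as part of his formulation of the Kontsevich-Soibelman conjecture.

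The main results of \cite{PS}, which build on \cite{Li1,Ya1,HJMM}, establish this property for general hypersurfaces $\{z_0\cdots z_{n+1}+tF=0\}$ in $\CP^{n+1}$. The retraction comes from a tropical contraction with barycentric branch cuts, and the potential is shown to be constant on the fibers away from the discriminant. Yamamoto \cite{Ya2} extended the construction of the fibration to Batyrev-Borisov complete intersections. The Monge-Amp\`ere equation in other toric varieties was studied in \cite{LiF,AH,DH,GY}.

The purpose of this paper is to find the fibration selected by the metric when symmetry does not prescribe it, and to decide the conjecture. Let $K$ be a complete discretely valued field, of any characteristic and residue characteristic, with uniformizer $t$. We consider a smooth hypersurface
$$X=\Big\{\prod_{i}z_i+tF=0\Big\}\subset Z=\prod_r\CP^{d_r}_K,\qquad \sum_rd_r=n+1\ge3.$$
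The first product runs over all homogeneous coordinates. The polynomial $F$ has multidegree $(d_r+1)_r$ and coefficients in $\mathcal O_K$, and its reduction vanishes at no torus-fixed point. Let $L$ be any ample line bundle on $Z$, with Fubini-Study metric $\phi_{\FS}$. We write $\Sk$ for the skeleton of the closure of $X$ over $\mathcal O_K$. It is the essential skeleton when $K=\C((t))$ and $F$ is general.

\begin{thmA}
There is a continuous psh toric metric on $L$ whose restriction $\phi=\phi_{\FS}+\psi$ to $X^{\an}$ solves $\MA(\phi)=\mu_0$. There are a continuous retraction $\rho:X^{\an}\to\Sk$ and a closed set $\Gamma\subset\Sk$, disjoint from the open maximal faces, such that:
\begin{enumerate}
\item $\psi=\psi\circ\rho$ on the whole of $X^{\an}$;
\item over $\Sk\setminus\Gamma$, the map $\rho$ is an affinoid torus fibration and $\phi$ is semi-flat with respect to $\rho$;
\item a homeomorphism from $\Sk$ to the boundary of the moment polytope of $L$ sends $\Gamma$ onto a polyhedron of dimension $n-2$.
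\end{enumerate}
\end{thmA}

The retraction is defined by a minimization problem: a point with tropicalization $w$ is sent to the minimizer of $\psi$ on $\{b\in\Sk\mid b\le w\}$. When $Z=\CP^{n+1}$ we recover the barycentric fibration, and (1) extends \cite[thm. B]{PS} across the discriminant. Our second result says that no other choice is possible.

\begin{thmB}
Let $\rho':X^{\an}\to\Sk$ be any continuous retraction, and assume that $\phi$ is semi-flat with respect to $\rho'$ over an open set $U$. Then $U\cap\Gamma=\emptyset$, and $\rho'=\rho$ on $\rho'^{-1}(U)$.
\end{thmB}

Thus the strong comparison property can only hold if $\Gamma$ lies in a piecewise-affine set of codimension two.

\begin{thmC}
Assume that $n\ge3$, that $Z$ has at least two factors, and that some $d_r\ge2$. Then for every ample $L$, the set $\Gamma$ is contained in no piecewise-affine subset of $\Sk$ of codimension two, even if real coefficients are allowed.

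In particular, for $K=\C((t))$ and $F$ general, $(X,L)$ does not have the strong comparison property. The conjecture of \cite[\S3.4]{PS} is false in every dimension $n\ge3$.
\end{thmC}

The bound on $n$ is optimal, as $\Gamma$ is finite for $n=2$. The set $\Gamma$ is also piecewise-affine, by symmetry, for $\CP^{n+1}$ and for $(\CP^1)^{n+1}$ with $L=\mathcal O(a,\dots,a)$. The only case we leave undecided is a product of lines with unequal degrees. Theorem C does not contradict the original conjecture of \cite{KS} on Gromov-Hausdorff limits, where the singular set is only asked to have Hausdorff codimension two.

Several ideas come from earlier work. The optimal transport formulation is due to \cite{HJMM,AH}. The reduction to Caffarelli's theorem by reflections is due to \cite{AH,AHJMM}, and for the anticanonical polarization the toric solution in theorem A is covered by \cite{DH}. Our definition of $\Gamma$ is that of Andreasson and Hultgren \cite{AH}, who interpret it as a free boundary and ask about its size, minimality and uniqueness.

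To prove theorem C we study one edge of $\Gamma$. If it were polygonal, it could have no corner, and each of its two endpoints would prescribe its direction. The two directions turn out to be different. The argument starts from the monotonicity formula of Collins and Tong \cite{CT}; see also \cite{JMPS} for the singularity in dimension two and \cite{CFT} for degenerations of tangent cones. The blow-ups of our potential are quadratic and do not see $\Gamma$, so the information has to be extracted from the next term of the expansion.

\medskip\noindent\textbf{Notation and conventions.} We normalize $|t|=e^{-1}$. We write $\M(u)$ for the real Monge-Amp\`ere measure of a convex function, $B_s(x)$ for Euclidean balls, $B_s=B_s(0)$, and $Q(x)=|x|^2/2$. A subset of $\Sk$ is piecewise-affine if it is a finite union of convex polytopes, each contained in a face.

\medskip\noindent\textbf{Organization of the paper.} Section \ref{s1} collects definitions and known results. Theorems A and B are proved in section \ref{s2}. Section \ref{s3} is purely analytic and studies the potential near the discriminant. Theorem C is proved in section \ref{s4}.

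\section{The non-archimedean SYZ picture}\label{s1}

\subsection{Semi-flat metrics}
Let $\val:(\mathbb G_m^n)^{\an}\to\R^n$ be the tropicalization map and $\gamma$ its Gauss section.

\begin{defn}\label{semiflat}
Let $\rho:X^{\an}\to\Sk$ be a continuous retraction. A metric $\phi$ on $L$ is \emph{semi-flat with respect to $\rho$} over an open set if that set is covered by open sets $U$ such that:
\begin{enumerate}
\item there is an isomorphism $\rho^{-1}(U)\simeq\val^{-1}(V)$ lying over a homeomorphism from $U$ to an open convex set $V\subset\R^n$;
\item some nowhere vanishing section $s$ of $L$ on $\rho^{-1}(U)$ satisfies $-\log\|s\|_\phi=\Phi\circ\val$ for a function $\Phi$ on $V$.
\end{enumerate}
\end{defn}

Condition (1) says that $\rho$ is an affinoid torus fibration. The strong comparison property requires semi-flatness outside a piecewise-affine set of codimension two. It also requires $\rho$ to be piecewise-affine, which we will not use.

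We need the following standard facts, for which we refer to \cite[ch. 4]{BPS}, \cite{CLD,Vil} and \cite[\S2.4, \S3.4]{PS}.
\begin{itemize}
\item[(NA1)] On a polarized toric variety, a convex function at bounded distance from the support function of the moment polytope defines a continuous psh toric metric.
\item[(NA2)] In definition \ref{semiflat}, if $\phi$ is continuous and psh, then $\Phi$ is convex and $\MA(\phi)=n!\,\gamma_*\M(\Phi)$ on $\rho^{-1}(U)$.
\item[(NA3)] If $f\ne0$ is analytic on $\val^{-1}(V)$, then $\log|f|\circ\gamma$ is locally a finite maximum of affine functions. Over an open set where it is affine, $|f|$ is constant on the fibers of $\val$.
\end{itemize}

\subsection{The real Monge-Amp\`ere equation}

\begin{theo}[Brenier, Caffarelli \cite{Br,Ca1,Ca2}]\label{BC}
Let $\tau,\tau^*$ be full-dimensional convex polytopes in dual spaces. Up to a constant, there is a unique convex function on $\tau$ whose gradient transports the normalized Lebesgue measure of $\tau$ to that of $\tau^*$. It is strictly convex and $\mathcal C^1$ up to the boundary, it is smooth in the interior, and its gradient is a homeomorphism $\tau\to\tau^*$.
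\end{theo}

We also use the following results on Alexandrov solutions, all found in \cite{Fi}: the comparison principle, the solution of the Dirichlet problem on a ball, and the interior estimates for $\M(u)=dx$ on compactly contained sections. Moreover:
\begin{itemize}
\item if $\M(u)\ge dx$, a compact section of height $h$ has volume at most $C_nh^{n/2}$;
\item if $u$ is strictly convex and $\M(u)$ is locally comparable to $dx$, then $u$ is $\mathcal C^1$ (Caffarelli);
\item an entire solution of $\M(u)=dx$ is quadratic (J\"orgens-Calabi-Pogorelov).
\end{itemize}

\section{The non-archimedean SYZ fibration for hypersurfaces}\label{s2}

\subsection{Degenerations in products of projective spaces}
We index the homogeneous coordinates by $I=\bigsqcup_rI_r$, where the \emph{block} $I_r$ has $d_r+1$ elements. Set $W=\prod_r\mathfrak S(I_r)$. The functions
$$w_i=-\log\big(|z_i|/\max_{j\in I_r}|z_j|\big),\qquad i\in I_r,$$
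define the tropicalization map
$$\val_\Sigma:Z^{\an}\to N_\Sigma=\{w\in[0,\infty]^I\mid\min\nolimits_{I_r}w=0\text{ for all }r\}.$$
The equation of $X$ shows that $X^{\an}$ is mapped into $N^+=\{w\in N_\Sigma\mid\sum_iw_i\ge1\}$. Since $F$ is a unit at the torus-fixed points of the special fiber, we have on $X^{\an}$:
\begin{equation}\label{unit}
\text{if $w$ has exactly one zero in each block, then }\textstyle\sum_iw_i=1.
\end{equation}

The special fiber of the closure of $X$ is the toric boundary, and this model is strictly semistable where $F$ is a unit. This includes the generic point of every stratum. The associated monomial valuations form the skeleton, and $\val_\Sigma$ identifies it with
$$\Sk=\{w\in N_\Sigma\mid\textstyle\sum_iw_i=1\}.$$
For $K=\C((t))$ and $F$ general, the local computation of \cite[\S4.1]{PS} shows that the model is minimal and dlt, so that $\Sk=\Sk(X)$.

The maximal faces are the standard simplices $\tau_o=\{w\in\Sk\mid w_{o_r}=0\text{ for all }r\}$, for $o=(o_r)\in\prod_rI_r$. They all have the same $\mu_0$-mass. If $L=\mathcal O((a_r)_r)$, the moment polytope is
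$$P=\{p\in\R_{\ge0}^I\mid\textstyle\sum_{i\in I_r}p_i=a_r\text{ for all }r\},$$
with boundary $\partial P=\{p\in P\mid\min_ip_i=0\}$. For integral $p\in P$ we have $-\log\|z^p\|_{\FS}=\la p,w\ra$, with the convention $0\cdot\infty=0$.

\subsection{The transport map}

\begin{prop}\label{transport}
There are a $W$-equivariant homeomorphism $T:\Sk\to\partial P$ and a $W$-invariant continuous function $\psi$ on $\Sk$ such that:
\begin{enumerate}
\item for $i,j$ in the same block, $w_i<w_j$ if and only if $T(w)_i>T(w)_j$;
\item on each $\tau_o$, $\psi$ is $\mathcal C^1$ with $d\psi=-\la T(w),dw\ra$, and on $\Int\tau_o$ it is smooth with $n!\,\M(\psi)=\mu_0$;
\item for $b,w\in\Sk$ we have $\psi(w)\ge\psi_b(w):=\psi(b)-\la T(b),w-b\ra$, with equality only if $w=b$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $o$, and set $J_r=I_r\setminus\{o_r\}$ and $J=\bigcup_rJ_r$. Let $P_o$ be the set of $p\in P$ with $p_{o_r}=\max_{I_r}p$ for all $r$. In the coordinates $(p_j)_{j\in J}$ it is defined by
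$$p_j\ge0,\qquad p_j+\sum_{l\in J_r}p_l\le a_r\qquad(j\in J_r).$$
These inequalities are preserved when $\min_Jp$ is subtracted from every coordinate. So the projection $\pi:\R^J\to\R^J/\R(1,\dots,1)$ maps $P_o\cap\partial P$ homeomorphically onto the convex polytope $\pi(P_o)$. It preserves lattice volume on each facet $\{p_j=0\}$, and its target is dual to the tangent space of $\tau_o$.

Theorem \ref{BC}, applied to $\tau_o$ and $-\pi(P_o)$, gives $\psi$ on $\tau_o$ and a homeomorphism $T:\tau_o\to P_o\cap\partial P$ with $d\psi=-\la T,dw\ra$. As $n!\,\mathrm{vol}(\partial P)=(L^n\cdot X)$, item (2) holds on $\tau_o$. Strict convexity gives
\begin{equation}\label{mono}
\la T(w')-T(w),w'-w\ra<0\qquad\text{for }w\ne w'\text{ in }\tau_o.
\end{equation}
By uniqueness, $\psi$ is invariant and $T$ is equivariant under $\prod_r\mathfrak S(J_r)$. Applying \eqref{mono} to a transposition proves (1) for $i,j\in J_r$.

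To complete (1) on $\tau_o$, write $p=T(w)$ and let $j\in J_r$. We must show that $w_j=0$ if and only if $p_j=p_{o_r}$. Suppose that $w_j=0$ and $p_j<p_{o_r}$. Then $p_j=\max_{J_r}p$, so $p+\eps e_j\in P_o\subset\R^J$ for small $\eps>0$. The point $w'$ with $\pi T(w')=\pi(p+\eps e_j)$ violates \eqref{mono}, since $\eps w'_j\ge0$.

Suppose next that $p_j=p_{o_r}$ and $w_j>0$. Then $w_l\ge w_j>0$ for all $l\in J_r$. Choose $i\in J$ with $p_i=0$, and set $\xi=(d_r+1)e_i-e_j-\sum_{l\in J_r}e_l$. Then $w'=w+\eps\xi$ lies in $\tau_o$, and $\la T(w'),\xi\ra\ge-a_r=\la p,\xi\ra$. This again violates \eqref{mono}.

Order each block so that $o_r$ comes first. By (1), $T$ maps the chamber of blockwise nondecreasing $w$ homeomorphically onto the chamber of blockwise nonincreasing $p$, and it preserves stabilizers in $W$. Hence $T$ and $\psi$ extend by symmetry, and (1) and (2) hold everywhere.

For (3), we may assume that $b$ lies in this chamber. Let $w^*$ be the blockwise nondecreasing rearrangement of $w$. Convexity on $\tau_o$ and the rearrangement inequality give
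$$\psi(w)=\psi(w^*)\ge\psi_b(w^*)\ge\psi_b(w).$$
Equality in the first inequality forces $w^*=b$. By (1), equality in the second then forces $w=b$.
\end{proof}

By (1), $b_i=0$ if and only if $T(b)_i$ is maximal in its block. In particular $T(b)_i=0$ implies $b_i>0$. We define
$$\Gamma=\{b\in\Sk\mid b\text{ has at least two zeros in some block, and }T(b)\text{ has at least two zeros}\}.$$
Thus $T(\Gamma)$ is the union of the polytopes
\begin{equation}\label{pieces}
\{p\in P_o\mid p_i=p_j=0,\ p_l=p_{o_r}\},\qquad i,j,l\notin\{o_{r'}\}_{r'}\text{ distinct},\quad l\in I_r.
\end{equation}
They have dimension $n-2$, which proves item (3) of theorem A. The complement of $\Gamma$ is covered by the open sets $\Int\tau_o$ and
$$U_i=\{b\in\Sk\mid T(b)_j>0\text{ for all }j\ne i\}.$$

\subsection{The tropical contraction}
We compare points of $N_\Sigma$ coordinate by coordinate. The functions $\psi_b$ are defined on $N_\Sigma$ and are nonincreasing. By proposition \ref{transport}, the formula $\psi=\sup_{b\in\Sk}\psi_b$ extends $\psi$ to $N_\Sigma$.

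\begin{prop}\label{contraction}
For each $w\in N^+$ there is a unique $b=\delta(w)\in\Sk$ such that $b\le w$, and $b_i=w_i$ whenever $T(b)_i>0$. The map $\delta:N^+\to\Sk$ is a continuous retraction. We have $\psi=\psi\circ\delta$ on $N^+$, and $\psi_b(w)=\psi(w)$ if and only if $b=\delta(w)$.
\end{prop}

\begin{proof}
The set $\{b\in\Sk\mid b\le w\}$ is a nonempty compact subset of some $\tau_o$. Let $b$ minimize $\psi$ on it. Choose $l$ with $T(b)_l=0$, so that $b_l>0$. If $b_i<w_i$, then $b+\eps(e_i-e_l)$ lies in the set for small $\eps>0$. The derivative of $\psi$ in this direction is $-T(b)_i$, so $T(b)_i=0$. This proves existence.

Let $b$ have the stated properties, and let $c\in\Sk$. Then
$$\psi_c(w)\le\psi_c(b)\le\psi(b)=\psi_b(w),$$
and the second inequality is strict if $c\neq b$. So $b$ is the unique maximizer of $c\mapsto\psi_c(w)$, and $\psi(w)=\psi(b)$. Finally, the conditions defining $\delta$ are closed in $N^+\times\Sk$, so $\delta$ is continuous.
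\end{proof}

We set $\rho=\delta\circ\val_\Sigma:X^{\an}\to\Sk$. If $Z=\CP^{n+1}$, then $T(b)_i=0$ exactly when $b_i$ is maximal. In that case $\Gamma$ is the barycentric discriminant, and $\delta$ truncates all coordinates at the level which makes their sum equal to $1$.

\subsection{The comparison property}

\begin{proof}[Proof of theorem A]
The function $\psi$ is bounded above on $N_\Sigma$. It is also bounded below, since for each $w$ some vertex $p$ of $P$ has $\la p,w\ra=0$. On the torus, $\phi_{\FS}+\psi$ is a supremum of functions $\sum_ip_i\log|z_i|+c$ with $p\in P$. By (NA1) it defines a continuous psh toric metric $\phi$. The equality $\phi=\phi_{\FS}+\psi$ persists on the toric boundary, because $\psi=\psi\circ\delta$ is continuous on $N^+$. Item (1) is now proposition \ref{contraction}.

For $i\in I$, let $Y_i\subset X^{\an}$ be the open set where $\sum_{j\ne i}w_j<1$. On $Y_i$ we have $w_i>0$. Forgetting $z_i$ therefore maps $Y_i$ to the open subset of the torus of $\{z_i=0\}$ defined by the same inequality. This map is an isomorphism. Indeed, in a chart where $z_{o_r}=1$ and all $|z_j|\le1$, the equation of $X$ reads
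$$z_i+\frac{t}{\prod_{j\ne i}z_j}\,F=0,\qquad\text{with }\Big|\frac{t}{\prod_{j\ne i}z_j}\Big|<1.$$
Over an affinoid domain in the other variables, Weierstrass preparation shows that its solutions in the closed unit disc form the graph of one analytic function.

Let $U=U_i$, or let $U=\Int\tau_o$ with $i\notin\{o_r\}_r$. In both cases $b_i>0$ on $U$. For $b\in U$ and $w\in\val_\Sigma(X^{\an})$ we have
$$\delta(w)=b\iff w_j=b_j\text{ for all }j\ne i.$$
For $U_i$ this follows from the definition of $\delta$. For $\Int\tau_o$, either condition implies $w\ge b$, hence $w=b$ by \eqref{unit}. Forgetting the $i$-th coordinate is a homeomorphism from $\{b\in\Sk\mid b_i>0\}$ onto the tropicalization of $Y_i$ in the torus of $\{z_i=0\}$. Hence $\rho$ is an affinoid torus fibration over $U$.

If $p$ is a vertex of $P$ with $p_i=0$, then $z^p$ does not vanish on $\rho^{-1}(U)$, and $-\log\|z^p\|_\phi=\psi+\la p,w\ra$ factors through $\rho$. This proves (2).

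By (NA2) and proposition \ref{transport}, $\MA(\phi)=\mu_0$ over the open maximal faces. Both measures have total mass $(L^n\cdot X)$, so they are equal.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of theorem B]
We may assume that $U$ is a chart as in definition \ref{semiflat}, with data $V,s,\Phi$. The support of $\MA(\phi)$ in $\rho'^{-1}(U)$ is $U$. By (NA2) it lies in $\gamma(V)$, so $U=\gamma(V)$. We identify $U$ with $V$, and use the affine structure of $V$ throughout the proof.

For $p\in P$ set $f_p=\Phi-\psi-\la p,w\ra$ on $V$. If $p$ is integral, then $f_p=\log|z^p/s|$. Since $f_p$ is affine in $p$, (NA3) shows that every $f_p$ is convex and locally piecewise-affine. The differences $w_i-w_j$ within a block are then locally piecewise-affine, and so is $w_i=\max_j(w_i-w_j)$. Hence $\M(\Phi)=\mu_0/n!$ is locally comparable to the Lebesgue measure of $V$.

Let $b\in U$. By proposition \ref{transport}, $\Phi-f_{T(b)}$ has a strict minimum at $b$. So $\Phi$ has a supporting affine function touching only at $b$. As $b$ is arbitrary, $\Phi$ is strictly convex, hence $\mathcal C^1$. The inclusion $\partial f_{T(b)}(b)\subset\partial\Phi(b)$ now shows that $f_{T(b)}$ is affine near $b$. If a positive combination of convex functions is affine, each of them is affine. Therefore
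\begin{equation}\label{affine}
f_p\text{ is affine near }b\text{ for all $p$ in the smallest face of $P$ containing }T(b).
\end{equation}
By (NA3), $\|z^p\|_\phi$ is constant on $\rho'^{-1}(b)$ for each vertex $p$ of that face. Hence $\psi=\psi_b$ on $\rho'^{-1}(b)$, and $\rho=b$ there by proposition \ref{contraction}. This proves that $\rho'=\rho$ on $\rho'^{-1}(U)$.

Suppose that $U$ meets $\Gamma$. Choose $b\in U$ such that $p=T(b)$ is in the relative interior of one of the polytopes \eqref{pieces}. Then $p_i,p_j$ are the only zeros of $p$, and $b_l$ and the $b_{o_{r'}}$ are the only zeros of $b$. For $m\in I_{r'}$ set $g_m=w_{o_{r'}}-w_m$, so that
$$f_{p+\eps(e_m-e_{o_{r'}})}=f_p+\eps g_m.$$
By \eqref{affine}, near $b$ all the $g_m$ are convex, and they are affine for $m\ne i,j$. The relation $\sum_mw_m=1$ reads
$$\sum_mg_m=(d_r+1)\max(0,g_l)-1.$$
So $g_i$ and $g_j$ are affine on each side of the hyperplane $\{g_l=0\}$, and one of them, say $g_i$, is bent along all of it near $b$. This hyperplane is $\{T_l=T_{o_r}\}$, so it contains points $b'$ arbitrarily close to $b$ with $T(b')_i>0$. By \eqref{affine}, $g_i$ is affine near $b'$, a contradiction.
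\end{proof}

\section{The potential near the discriminant}\label{s3}

\subsection{Local solutions}
Fix an orthogonal decomposition $\R^n=E_0\oplus E_1\oplus\dots\oplus E_m$, with $E_0\ne0$ and $m\ge1$. For $r\ge1$, the space $E_r$ is the sum-zero hyperplane in $\R^{O_r}$, where $|O_r|\ge2$. We write $x=(x',x'')$ with $x'\in E_0$, and $\nabla=(\nabla',\nabla'')$. The group $W_0=\prod_r\mathfrak S(O_r)$ acts on $x''$.

Let $\kappa_1,\dots,\kappa_m$ be positive multiples of one nonzero, nonnegative, convex, positively $1$-homogeneous function on $E_0$. For $o\in\prod_rO_r$ we consider the convex cones
$$C_o=\{x\mid x_{o_r}-x_j\ge0\},\qquad C_o^*=\{y\mid y_{o_r}-y_j\ge\kappa_r(y')\},$$
where the conditions range over all $r$ and all $j\in O_r\setminus\{o_r\}$. The cones $C_o$ tile $\R^n$, and we call their facets \emph{walls}. The cones $C_o^*$ have disjoint interiors, and we set $\Omega=\bigcup_oC_o^*$.

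\begin{defn}
A \emph{local solution} is a $W_0$-invariant convex function $u$ near $0$, with $u(0)=0$ and $u>0$ elsewhere, such that for each $o$:
\begin{itemize}
\item $u|_{C_o}$ is $\mathcal C^1$, and it is smooth with $\det D^2u=1$ off the walls;
\item its gradient fixes $0$, is a homeomorphism onto a neighbourhood of $0$ in $C_o^*$, and maps the wall $\{x_{o_r}=x_j\}$ into $\{y_{o_r}-y_j=\kappa_r(y')\}$.
\end{itemize}
\end{defn}

The gradients coming from the different cones at a point $x$ are exchanged by transpositions fixing $x$. Hence $\nabla'u$ and $\la x,\nabla u\ra$ are continuous, and
\begin{equation}\label{kink}
\diam\partial u(x)\le C\max_r\kappa_r(\nabla'u(x)).
\end{equation}

A \emph{block map} is a map $A=A'\oplus\bigoplus_r\alpha_r\Id_{E_r}$, with $A'\in GL(E_0)$ and $\alpha_r>0$. By Schur's lemma, every $W_0$-invariant positive definite matrix is a block map. The \emph{height} of $A$ is $h=|\det A|^{2/n}$. The function $u_A=h^{-1}u\circ A$ is a local solution for the functions
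$$\kappa_{r,A}=\alpha_r\,\kappa_r\circ(A')^{-T}.$$
We set $\eps(A)=\max_r\max_{|y'|=1}\kappa_{r,A}(y')>0$. We fix a local solution $u$ for the rest of the section.

\subsection{Blow-ups are quadratic}

\begin{prop}\label{blowup}
There are block maps $A(h)$ of height $h$ such that
$$\sup_{B_1}|u_{A(h)}-Q|+\eps(A(h))\longrightarrow0\qquad\text{as }h\to0.$$
\end{prop}

\begin{proof}
Restrict $u$ to a small closed ball and let $v$ be its Legendre transform. The sets $\{u\le h\}$ and $\{v\le h\}$ shrink to $0$, so for small $h$ they lie in the neighbourhoods of the definition. Constants below do not depend on $h$.

\emph{Step 1: monotonicity.} This is the formula of \cite{CT}, which has a short proof for cones. Set $\lambda=\la x,\nabla u\ra=u+v\circ\nabla u$. Off the walls, write $y=\nabla u$, $H=D^2u$ and
$$\mathcal D=\la H^{-1}(Hx-y),Hx-y\ra\ge0.$$
The radial derivative $x\cdot\nabla_x\lambda$ is $\lambda+\la Hx,x\ra$, and $y\cdot\nabla_y\lambda$ is $\lambda+\la H^{-1}y,y\ra$. Their sum is $4\lambda+\mathcal D$. Let $\chi(s)=\max(1-s,0)^2$. We integrate by parts along the rays of the cones $C_o$, then along the rays of the cones $C_o^*$, and add the results using $dx=dy$:
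$$2n\int\chi(\lambda/h)\,dx=h^{-1}\int|\chi'(\lambda/h)|\,(4\lambda+\mathcal D)\,dx.$$
For $\Theta(h)=h^{-n/2}\int\chi(\lambda/h)\,dx$, this means
$$h\,\Theta'(h)=-\tfrac14h^{-n/2-1}\int|\chi'(\lambda/h)|\,\mathcal D\,dx.$$
So $\Theta$ increases as $h$ decreases. It is bounded, since $\lambda\ge u$ and $\M(u)\ge dx$. Hence
\begin{equation}\label{volume}
ch^{n/2}\le|\{\lambda\le h\}|\le|\{u\le h\}|\le Ch^{n/2}.
\end{equation}
Moreover $h^{-n/2-1}\int_{\{\lambda\le h\}}\mathcal D\,dx\le C(\Theta(2h)-\Theta(4h))\to0$.

\emph{Step 2: compactness.} The John ellipsoid of $\{u\le h\}$ is $W_0$-invariant. By \eqref{volume} there is a block map $A$ of height $h$ such that $S=\{u_A\le1\}\subset B_C$. In steps 2 and 3, the symbols $v,\lambda,H,\mathcal D,\Omega,C_o^*$ refer to $u_A$. Let $S^*=\{v\le1\}$.

If $y\in S^*$, then $\la y/2,x\ra-u_A(x)\le(1-u_A(x))/2<0$ outside $S$. So $y/2\in\partial u_A(S)$, and therefore $|S^*\cap\Omega|\le2^n|S|\le C$.

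On the other hand, a definite part of $\{\lambda\le1\}\subset S$ lies at a definite distance from $\partial S$. There $|\nabla u_A|\le C$, and the gradient lies in $S^*$. Thus $|S^*\cap\Omega\cap B_C|\ge c$. By symmetry, each convex set $S^*\cap C_o^*$ contains a ball of definite radius inside $B_C$. Its volume is bounded, so it is uniformly bounded.

Consequently $|\nabla u_A|\le C$ and $\lambda\le C|x|$ on $\{\lambda\le1\}$. By continuity along rays, $\{\lambda\le1\}$ contains a fixed ball $B_c$. Any sequence $h\to0$ therefore has a subsequence along which $u_A\to u_\infty$ uniformly on $B_c$.

\emph{Step 3: homogeneity.} Off the walls we have $\nabla(\lambda-2u_A)=Hx-y$, and
$$\Big(\int_{B_c}|Hx-y|\Big)^2\le\int_{B_c}\operatorname{tr}H\cdot\int_{B_c}\mathcal D\longrightarrow0.$$
Here the first factor is bounded because $u_A$ is convex and uniformly Lipschitz. So $\la x,\nabla u_\infty\ra-2u_\infty$ is constant almost everywhere on each $C_o\cap B_c$. It is $O(|x|)$, hence zero. We extend $u_\infty$ to $\R^n$ as a $2$-homogeneous convex function. By \eqref{volume}, the set $\{u_\infty\le1\}$ has volume at most $C$. It contains $B_c$, so $c|x|^2\le u_\infty\le C|x|^2$.

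It follows that $\nabla'u_A(E_0\cap B_c)$ contains a fixed ball around $0$. On $E_0\cap B_c$ we have $\kappa_{r,A}(y')=y_{o_r}-y_j\le C$. So after a further extraction the $\kappa_{r,A}$ converge to functions $\kappa_{r,\infty}\ge0$, which define a set $\Omega_\infty$. The map $\nabla u_\infty$ pushes $dx$ forward to $\mathbf 1_{\Omega_\infty}dy$. This holds near $0$ by passing to the limit, and then everywhere by homogeneity.

\emph{Step 4: the functions $\kappa_{r,\infty}$ vanish.} Let $v_\infty$ be the Legendre transform of $u_\infty$, and $n''=n-\dim E_0$. Let $\Omega_\infty^s$ be the set defined by the functions $s\kappa_{r,\infty}$, and put
$$\Xi(s)=\int_{\Omega^s_\infty}e^{-v_\infty}dy=s^{n''}\int_{\Omega_\infty}e^{-v_\infty(y',sy'')}dy.$$
Almost everywhere, $v_\infty\circ\nabla u_\infty=u_\infty$ and $\nabla v_\infty\circ\nabla u_\infty=\Id$. The second expression gives
$$\Xi'(1)=\int_{\R^n}\big(n''-\la x'',\nabla''u_\infty\ra\big)e^{-u_\infty}dx=0.$$
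The first expression gives $\Xi'(1)<0$ unless all $\kappa_{r,\infty}$ vanish, since increasing $s$ removes layers of thickness proportional to $\kappa_{r,\infty}$.

Thus $\eps(A)\to0$, $\Omega_\infty=\R^n$ and $\M(u_\infty)=dx$. So $u_\infty$ is an invariant quadratic form with Hessian determinant $1$. After composing $A$ with a bounded block map we have $u_\infty=Q$, and the convergence holds on a ball $B_c$ independent of the sequence. Replacing $A$ by $cA$ concludes the proof.
\end{proof}

\subsection{The linearized equation}
We now use Caffarelli's method of approximation by smooth solutions. Call $x_0$ a \emph{good point} of $u_A$ if $\kappa_{r,A}(\nabla'u_A(x_0))=0$ for all $r$. By \eqref{kink}, $u_A$ is differentiable at such a point. The origin is good.

\begin{lem}\label{approx}
There are $\eta_0,C>0$, depending only on $n$, with the following property. Let $x_0$ be a good point of $u_A$, with $u_A$ defined on $B_1(x_0)$. Set $\eps=\eps(A)$, $g=u_A-Q$, and
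$$\omega(s)=s^{-2}\min_{\ell\text{ affine}}\ \sup_{B_s(x_0)}|g-\ell|\qquad(0<s\le1).$$
\begin{enumerate}
\item If $\omega(s)\le\eta_0$, there is a quadratic polynomial $\Pi$ with $\det D^2\Pi=1$ and $|D^2\Pi-\Id|\le C\omega(s)$, such that for all $\theta\le1/4$,
$$|u_A-\Pi|\le Cs^2(\theta^3\omega(s)+\eps)\quad\text{on }B_{\theta s}(x_0).$$
If $x_0=0$, then $\Pi$ is $W_0$-invariant.
\item If $\eta=\omega(1)+\eps$ is small enough, then for $C\eta^2\le s\le1$,
$$|g(x)-g(x_0)-\la\nabla g(x_0),x-x_0\ra|\le C\eta s^{3/2}\quad\text{on }B_s(x_0).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\tilde u(x)=s^{-2}u_A(x_0+sx)$. Its gradient has bounded oscillation on $B_{1/2}$. Since $x_0$ is good and the $\kappa_{r,A}$ are subadditive, \eqref{kink} gives $\diam\partial\tilde u\le C_0\eps$ on $B_{1/2}$. Let $\bar u$ solve $\M(\bar u)=dx$ on $B_{1/2}$ with the boundary values of $\tilde u$. By comparison, $\tilde u\le\bar u$.

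Let $\{\ell_i=0\}$ be the hyperplanes containing the walls, with $|\nabla\ell_i|=1$. For $a>1$, the function
$$\tilde u-a\bar u-C_0\eps\sum_i|\ell_i|$$
has no interior minimum. On a hyperplane, a minimum would give $\diam\partial\tilde u\ge2C_0\eps$. Off the hyperplanes, it would give $\det D^2\tilde u\ge a^n$. Letting $a\to1$, we get $|\tilde u-\bar u|\le C\eps$.

By comparison again, $\bar u-Q$ is within $\omega(s)$ of an affine function. For small $\eta_0$, the interior estimates bound all derivatives of $\bar u$ of order at least two on $B_{1/3}$. Then $\bar u-Q$ solves a uniformly elliptic linear equation with smooth coefficients, so its second and third derivatives are $O(\omega(s))$ on $B_{1/4}$. We take for $\Pi$ the rescaled Taylor polynomial of $\bar u$ at $0$.

(2) By (1), $\omega(\theta s)\le C_1\omega(s)+C_1\theta^{-2}\eps$ whenever $\omega(s)\le\eta_0$. Fix $\theta\le1/4$ with $2C_1\le\theta^{-1/2}$. By induction, $\omega(s)\le C_2\eta s^{-1/2}$ for $s=\theta^j\ge s_*$. Here $s_*$ is the smallest power of $\theta$ with $C_2\eta s_*^{-1/2}\le\eta_0$, so it is comparable to $\eta^2$.

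Let $\ell_s$ be an optimal affine function at scale $s$. Summing over scales gives $|\nabla\ell_s-\nabla\ell_{s_*}|\le C\eta s^{1/2}$. Convexity of $u_A$ on $B_{s_*}(x_0)$ gives $|\nabla g(x_0)-\nabla\ell_{s_*}|\le Cs_*\le C\eta s^{1/2}$. The estimate follows.
\end{proof}

\begin{prop}\label{iterate}
There are $\theta\in(0,1)$ and block maps $A_k$, $M_k$ with $A_{k+1}=\theta A_kM_k$, such that $u_k=u_{A_k}$ and $\eps_k=\eps(A_k)$ satisfy
$$\eps_k\to0,\qquad\eps_{k+1}/\eps_k\to1,\qquad|M_k-\Id|+\sup_{B_1}|u_k-Q|\le C\eps_k.$$
\end{prop}

\begin{proof}
Start from $A_0=A(h_0)$, and set $\omega_k=\sup_{B_1}|u_k-Q|$. If $\omega_k$ and $\eps_k$ are small, apply lemma \ref{approx}(1) to $u_k$ with $x_0=0$ and $s=1$, and put $M_k=(D^2\Pi)^{-1/2}$. Then $|M_k-\Id|\le C\omega_k$, and on $B_1$ the function $u_{k+1}-Q$ is within $C\theta\omega_k+C\theta^{-2}\eps_k$ of an affine function. By lemma \ref{approx}(2) the affine function can be dropped, at the cost of a constant independent of $\theta$. For a small fixed $\theta$ we obtain
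\begin{equation}\label{rec}
\omega_{k+1}\le\tfrac12\omega_k+C\eps_k.
\end{equation}

The map $A_k$ has height $h_k=\theta^{2k}h_0$. While $\omega_k$ is small, $A_k^{-1}$ and $A(h_k)^{-1}$ both send $\{u\le h_k/8\}$ to a set comparable to the unit ball. Hence $\eps_k\le C\eps(A(h_k))$. By proposition \ref{blowup}, if $h_0$ is small the construction never stops, and $\eps_k,\omega_k\to0$. Then $M_k\to\Id$, so $\eps_{k+1}/\eps_k\to1$. Now \eqref{rec} shows that $\omega_k/\eps_k$ is bounded.
\end{proof}

In particular $A_k\to0$. We set $f_k=(u_k-Q)/\eps_k$.

\begin{prop}\label{limit}
Every subsequence has a further subsequence along which $\kappa_{r,A_k}/\eps_k\to\bar\kappa_r$, and $f_k$ converges in $L^2_{\rm loc}(\R^n)$ to a continuous function $f$, with the following properties.
\begin{enumerate}
\item We have $|f|\le C|x|^{3/2}$ on $B_1$, with $C$ independent of the subsequence. We have $f=O(|x|^2\log|x|)$ at infinity, and
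$$\Delta f=\nu:=\sum_r\bar\kappa_r(x')\,\Delta\big(\max\nolimits_{j\in O_r}x_j\big).$$
\item If $x_k\to x$ and $x_k$ is a good point of $u_k$, then $f$ is differentiable at $x$ and $\nabla f_k(x_k)\to\nabla f(x)$.
\item There is a quadratic form $q$ such that $f(sx)=s^2(f(x)+q(x)\log s)$ for $s>0$. For constants $c_r>0$ depending only on the decomposition of $\R^n$, it satisfies
$$q(a)=\sum_rc_r\int_{E_0}e^{-Q}\partial_a^2\bar\kappa_r\quad(a\in E_0),\qquad q(a)=-\frac{c_r|a|^2}{\dim E_r}\int_{E_0}e^{-Q}\bar\kappa_r\quad(a\in E_r).$$
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j$. For large $k$ we have $u_k(x)=\theta^{-2j}u_{k-j}(\theta^jNx)$ with $|N-\Id|\le Cj\eps_k$. So $|f_k|\le C(j+1)\theta^{-2j}$ on $B_{\theta^{-j}/2}$. In particular $u_k\to Q$ and $\nabla u_k\to\Id$ locally uniformly on $\R^n$.

The arithmetic-geometric mean inequality gives $\Delta u_k\ge n$, so $f_k$ is subharmonic. By Caccioppoli's inequality it is bounded in $H^1_{\rm loc}$. We extract a limit $f$, weak in $H^1_{\rm loc}$ and strong in $L^2_{\rm loc}$. It has the stated growth at infinity.

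For a test function $\varphi$ and large $k$, we have $\int\varphi(\nabla u_k)\,dx=\int_{\Omega_k}\varphi\,dy$, where $\Omega_k$ is attached to $u_k$. Since $\nabla u_k=x+\eps_k\nabla f_k$, Taylor's formula gives
$$\int\la\nabla\varphi,\nabla f_k\ra\,dx+O(\eps_k)=-\eps_k^{-1}\int_{\R^n\setminus\Omega_k}\varphi\,dy.$$
The complement of $\Omega_k$ is the set where, for some $r$, the two largest coordinates in $O_r$ differ by less than $\kappa_{r,A_k}(y')$. Locally, up to measure $O(\eps_k^2)$, it consists of slabs of thickness $\sqrt2\,\kappa_{r,A_k}(y')$ around the walls of the block $O_r$. The measure $\Delta\max_{O_r}$ is $\sqrt2$ times the area of these walls. Hence $\Delta f=\nu$. As $\nu(B_s(x))=O(s^{n-1})$ locally uniformly, $f$ is continuous.

If the $x_k\to x$ are good, lemma \ref{approx}(2) applies with $\eta\le C\eps_k$. The tangent affine functions of $f_k$ at $x_k$ are thus bounded, and any limit $\ell$ of them satisfies $|f-\ell|\le Cs^{3/2}$ on $B_s(x)$ for all $s\le1$. This proves (2), and also the bound at the origin in (1).

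The measure $\nu$ is homogeneous of degree $0$, so $s^{-2}f(sx)-f(x)$ is harmonic. By the bounds in (1) it is a harmonic quadratic form. It is additive and continuous in $\log s$, so it equals $q\log s$, and $x\cdot\nabla f=2f+q$. For a harmonic quadratic form $Y$, integration by parts gives
$$\int Ye^{-Q}d\nu=\int fY\,(|x|^2-n-4)\,e^{-Q}dx=\int qYe^{-Q}dx.$$
Take $Y=\la a,x\ra^2-|a|^2|x|^2/n$. Since $\int(|x|^2-n)e^{-Q}d\nu=0$ by homogeneity, we get
$$2(2\pi)^{n/2}q(a)=\int\partial_a^2(e^{-Q})\,d\nu.$$
For $a\in E_0$ this is the first formula. For $a\in E_r$ only the $r$-th term of $\nu$ contributes, as the others are invariant under translation by $a$. That term is homogeneous of degree $-1$ on $E_r$ and invariant under the irreducible action of $\mathfrak S(O_r)$. This gives the second formula.
\end{proof}

The sign in the last formula means that the sections of $u$ become thinner across the walls. We use this in the following form. Let $\alpha_{r,k}$ be the scalars of $A_k$, and $\alpha_k=\max_r\alpha_{r,k}$.

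\begin{lem}\label{drift}
Let $\ell\ne0$ be either a vector of $E_r$ for some $r\ge1$, or a vector of $E_0$ such that the $\kappa_r$ are invariant under translation along $\R\ell$. Set $\beta_k=|A_k^T\ell|$. Then $\beta_k/\alpha_k$ does not tend to $0$.
\end{lem}

\begin{proof}
Assume that it does. Fix $j\ge1$ and write $A_{k+j}=\theta^jA_kN_k$. From any subsequence, extract one as in proposition \ref{limit} such that $(N_k-\Id)/\eps_k\to\dot N$ and $A_k^T\ell/\beta_k\to a$, and such that $\alpha_{k+j}=\alpha_{r',k+j}$ for a fixed $r'$.

We have $q(a)=0$. In the first case this is because $\bar\kappa_r=0$, and in the second because all $\bar\kappa_r$ are invariant along $a$. Since $\alpha_{r',k}/\alpha_k\to1$, the maximum of $\bar\kappa_{r'}$ on the unit sphere is bounded below. So $q\le-c$ on the unit sphere of $E_{r'}$.

From $u_{k+j}(x)=\theta^{-2j}u_k(\theta^jN_kx)$ we obtain
$$f_{k+j}\longrightarrow\la\dot Nx,x\ra+f-j|\log\theta|\,q.$$
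Both $f$ and $f_{k+j}$ are uniformly bounded on $B_1$. Hence $\la\dot Nx,x\ra$ is within $C$ of $j|\log\theta|\,q(x)$ on the unit sphere. For large $k$ in the subsequence, this gives
$$\beta_{k+j}\ge\theta^j\beta_k(1-C\eps_k),\qquad\alpha_{k+j}\le\theta^j\alpha_k\big(1-(cj-C)\eps_k\big).$$
The constants do not depend on $j$ or on the subsequence. Choosing $j$ large, we conclude that $\beta_{k+j}/\alpha_{k+j}>\beta_k/\alpha_k$ for all large $k$, a contradiction.
\end{proof}

\subsection{Constraints on straight edges}

\begin{prop}\label{two}
Assume that the $\kappa_r$ are multiples of $|\la e,\cdot\ra|$, where $e\in E_0$. Let $x^{(j)}$ be finitely many vectors such that $\partial_eu(sx^{(j)})=0$ for small $s>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\dim E_0=2$, and there are two vectors, both in $E_0$, with opposite nonzero classes modulo $\R e$;
\item[(b)] $\dim E_0=1$, and the vectors form a $W_0$-orbit in $(E_0\oplus E_r)\setminus E_0$ for some $r$.
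\end{itemize}
Then $\sum_jx^{(j)}=0$.
\end{prop}

\begin{proof}
In both cases $\sum_jx^{(j)}=\mu e$ for some $\mu\in\R$. Let $e^k=A_k^{-1}e/|A_k^{-1}e|$, and note that $\eps_k$ is comparable to $\alpha_k|A_k^{-1}e|$. In case (a), choose $\ell\in E_0$ orthogonal to $e$ with $\la\ell,x^{(j)}\ra=\pm1$. In case (b), choose $\ell\in E_r$ of length $1/|(x^{(j)})''|$. With $\beta_k$ as in lemma \ref{drift}, set $x_k^{(j)}=\beta_kA_k^{-1}x^{(j)}$. The components of these vectors orthogonal to $e^k$ have length $1$ and sum zero.

In any fixed ball and for large $k$, the ray through $x_k^{(j)}$ consists of good points, at which $\partial_{e^k}u_k=0$. As $\nabla u_k\to\Id$, this ray becomes orthogonal to $e^k$. Along a subsequence as in proposition \ref{limit}, we may thus assume that $e^k\to\bar e$ and $x_k^{(j)}\to\bar x^{(j)}\in\bar e^\perp$, with $\sum_j\bar x^{(j)}=0$.

The measure $\nu$ is invariant under the reflection in $\bar e^\perp$, so the odd part of $f$ is harmonic. By the bounds on $f$ it is a quadratic form, hence equal to $\la\bar e,x\ra\,l(x)$ with $l$ linear. Therefore $\sum_j\partial_{\bar e}f(\bar x^{(j)})=\sum_jl(\bar x^{(j)})=0$. Proposition \ref{limit}(2) now gives
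$$0=\sum_j\partial_{e^k}u_k(x_k^{(j)})=\mu\beta_k|A_k^{-1}e|+\eps_k\sum_j\partial_{e^k}f_k(x^{(j)}_k)=\mu\beta_k|A_k^{-1}e|+o(\eps_k).$$
This applies inside every subsequence, so $\mu\beta_k/\alpha_k\to0$. By lemma \ref{drift}, $\mu=0$.
\end{proof}

\begin{prop}\label{three}
Assume that $E_0$ is the sum-zero plane in $\R^3$, and that the $\kappa_r$ are multiples of
$$\kappa(y')=\tfrac12(y_1+y_2)-\min(y_1,y_2,y_3).$$
Let $y^{(i)}\in E_0$ be the projection of the $i$-th basis vector. Let $x^{(1)},x^{(2)},x^{(3)}\in E_0$ be pairwise non-parallel, with $\nabla'u(sx^{(i)})\in\R_{>0}\,y^{(i)}$ for small $s>0$. Then the first two coordinates of $x^{(3)}$ are equal.
\end{prop}

\begin{proof}
Let $G_k=A_k'/|\det A_k'|^{1/2}$. Since $\nabla u_k\to\Id$, the angle between $G_k^{-1}x^{(i)}$ and $G_k^Ty^{(i)}$ tends to $0$. The product of their lengths thus tends to $\la x^{(i)},y^{(i)}\ra$. If $\xi_k$ is a unit vector along the major axis of $G_k(B_1)$, this product is at least
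$$\|G_k\|^2\,|\la\xi_k^\perp,x^{(i)}\ra|\,|\la\xi_k,y^{(i)}\ra|.$$
A unit vector is parallel to at most one $x^{(i)}$ and orthogonal to at most one $y^{(i)}$. So $G_k$ is bounded.

Pass to a subsequence as in proposition \ref{limit} with $G_k\to G$. Let $a_i$ be the common unit direction of $G^{-1}x^{(i)}$ and $G^Ty^{(i)}$. The $\bar\kappa_r$ are multiples of $\kappa\circ G^{-T}$, not all zero. This function is piecewise-linear and bent exactly along the three rays $\R_{\ge0}a_i$. Its gradient jumps there by $l_ia_i^\perp$, where $l_i>0$ and $\sum_il_ia_i=0$. By proposition \ref{limit}(3), $q|_{E_0}$ is a positive multiple of $\sum_il_i\la a_i^\perp,\cdot\ra^2$.

Let $e=(1,-1,0)$, and let $e^k$ and $a^k$ be the unit vectors along $G_k^{-1}e$ and $G_k^{-1}x^{(3)}$. As $\la e,y^{(3)}\ra=\kappa(y^{(3)})=0$, we may assume $e^k\to\pm a_3^\perp$, and the points $sa^k$ are good, with $\partial_{e^k}u_k(sa^k)=0$. Hence
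$$\partial_{e^k}f_k(sa^k)=-s\la e^k,a^k\ra/\eps_k$$
is linear in $s>0$. By proposition \ref{limit}(2), so is $\partial_{a_3^\perp}f(sa_3)$. By proposition \ref{limit}(3), the coefficient of $s\log s$ in this function is $\partial_{a_3^\perp}q(a_3)$, which must therefore vanish.

Let $\vartheta_i$ be the angle from $a_3$ to $a_i$. We have obtained
$$l_1\sin\vartheta_1\cos\vartheta_1+l_2\sin\vartheta_2\cos\vartheta_2=0,\qquad l_1\sin\vartheta_1+l_2\sin\vartheta_2=0.$$
As $\sin\vartheta_1\ne0$, this gives $\vartheta_2=-\vartheta_1$. So the orthogonal reflection $\sigma$ fixing $a_3$ exchanges $a_1$ and $a_2$.

The map $G^{-T}\sigma G^T$ fixes $y^{(3)}$ and exchanges the rays through $y^{(1)}$ and $y^{(2)}$. Since $\sum_iy^{(i)}=0$, it is the transposition $(1\,2)$. Its transpose $G\sigma G^{-1}$ is then also $(1\,2)$, and it fixes $x^{(3)}$.
\end{proof}

\section{The shape of the discriminant}\label{s4}

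We return to the notation of section \ref{s2}, under the assumptions of theorem C.

\subsection{Charts along an edge}
Choose indices, labelled $1,2,3$, such that $2$ and $3$ lie in a block $I_{r_0}$ with $d:=d_{r_0}\ge2$, and $1$ lies in another block. The points of $\Sk$ supported on $\{1,2,3\}$ form a triangular face $\tau$. It is not maximal, since $n\ge3$.

By proposition \ref{transport}, $T(\tau)$ consists of the $p\in\partial P$ such that $p_j$ is maximal in its block for all $j\notin\{1,2,3\}$. Such a point is determined by $(p_1,p_2,p_3)$. Hence $\Gamma\cap\tau$ is the union of the three arcs
$$\Lambda_i=\{b\in\tau\mid T(b)_j=0\text{ for }j\in\{1,2,3\}\setminus\{i\}\},\qquad i=1,2,3.$$
The arc $\Lambda_i$ is parametrized by $T(b)_i$, and the three arcs meet only at a common endpoint $b_*$ in the interior of $\tau$. The arc $\Lambda_3$ stays in the interior of $\tau$, except for its other endpoint $b_0$, which lies in the interior of the side $\{w_3=0\}$. By \eqref{mono}, $w_3$ is strictly monotone along $\Lambda_3$.

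Fix $b\in\Lambda_3$ and set $p^0=T(b)$. Let $S$ be the support of $b$ and $S_0$ the zero set of $p^0$, so that $\{1,2\}\subset S_0\subset S$. Set $O_r=I_r\setminus S$. For $w\in\Sk$ near $b$, let $\bar w_r$ be the mean of $w$ over $O_r$, and put $\sigma=\sum_r(d_r+1)\bar w_r$. Define $x\in\R^I$ by
\begin{equation}\label{chart}
x_i=b_i-w_i+\bar w_r-\tfrac12\mathbf 1_{\{1,2\}}(i)\,\sigma\qquad(i\in I_r).
\end{equation}
The sum of the $x_i$ over each $O_r$ is zero. So is their sum over $S$, because $\sum_iw_i=1$. Thus $x\in E_0\oplus\bigoplus_rE_r$, where $E_0$ is the sum-zero hyperplane of $\R^S$ and the blocks with $|O_r|=1$ are omitted. At least one block remains, since $\dim E_0\le2<n$.

We have $\bar w_r=\max_{O_r}x$. So $w\mapsto x$ is a homeomorphism near $b$, which sends the faces $\tau_o\ni b$ affinely into the cones $C_o$, and $\sigma$ is a convex function of $x$.

\begin{lem}\label{model}
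In the chart \eqref{chart}, a positive multiple of $u=\psi-\psi_b$ is a local solution for
$$\kappa_r(y')=(d_r+1)\big(\tfrac12(y_1+y_2)-\min\nolimits_{S_0}y\big).$$
Moreover $\nabla'u$ is the projection to $E_0$ of $(T(w)_i-p_i^0)_{i\in S}$.
\end{lem}

\begin{proof}
For $p\in P$, the vector $p-p^0$ has sum zero on each block, so
\begin{equation}\label{pairing}
-\la p-p^0,w-b\ra=\la p-p^0,x\ra+\tfrac12(p_1+p_2)\,\sigma(x).
\end{equation}
Each $\psi_c-\psi_b$ is therefore convex in $x$, and so is their supremum $u$. By proposition \ref{transport}, $u$ is $W_0$-invariant and positive away from $0$. It is $\mathcal C^1$ on each $C_o$, and smooth with constant Hessian determinant off the walls.

On $C_o$ we have $\sigma=\sum_r(d_r+1)x_{o_r}$, and $p^0$ is constant on each $O_r$. Write $p=T(w)$. By \eqref{pairing}, the gradient $y$ of $u|_{C_o}$ has the stated component $y'$, and
$$y_{o_r}-y_j=p_{o_r}-p_j+\tfrac12(d_r+1)(p_1+p_2)=p_{o_r}-p_j+\kappa_r(y').$$
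Here we used that $\min_{S_0}p=0$.

Near $p^0$, a point $p\in\partial P$ is freely determined by $y'$ and the differences $p_{o_r}-p_j$, for $j\in O_r$. It lies in $P_o$ exactly when these differences are nonnegative. So the gradient is a homeomorphism onto a neighbourhood of $0$ in $C_o^*$. The condition on the walls is proposition \ref{transport}(1). Multiplying $u$ by a constant makes the determinant equal to $1$ and does not change the cones.
\end{proof}

\subsection{Failure of the strong comparison property}

\begin{lem}\label{subcomplex}
If $\Gamma$ is contained in a piecewise-affine set $\Gamma'$ of dimension at most $n-2$, then each $\Lambda_i$ is a polygonal arc.
\end{lem}

\begin{proof}
We first check that every point of $\Gamma$ lies on a subset of $\Gamma$ homeomorphic to $\R^{n-2}$. Let $p^0\in T(\Gamma)\cap P_o$, with zero set $S_0$, and pick $i\in S_0$. Near $p^0$, the space $\partial P$ is a product of two factors. The first has coordinates $p_j-p_i$ for $j\in S_0\setminus\{i\}$. The second has coordinates $p_{o_r}-p_j$ for all $r$ and $j\in I_r\setminus(S_0\cup\{o_r\})$. The product of the boundaries of the two positive orthants is a topological $(n-2)$-manifold through $p^0$, and near $p^0$ it is contained in $T(\Gamma)$.

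Triangulate $\Sk$ so that $\Gamma'$ and $\tau$ are subcomplexes. By invariance of domain, $\Gamma$ meets each open $(n-2)$-simplex of $\Gamma'$ in an open and closed subset. So it contains every such simplex that it meets. These simplices are dense in $\Gamma$, since $\R^{n-2}$ does not embed in the $(n-3)$-skeleton. Hence $\Gamma$ is a subcomplex, and so is $\Gamma\cap\tau$.
\end{proof}

\begin{proof}[Proof of theorem C]
Assume that $\Gamma$ lies in a piecewise-affine set of codimension two, so that the arcs $\Lambda_i$ are polygonal. We apply lemma \ref{model} at the points of $\Lambda_3$. With $e=e_1-e_2$, we have $\partial_eu=T_1-T_2=0$ along $\Lambda_3$.

\emph{Interior points.} Here $S=\{1,2,3\}$ and $S_0=\{1,2\}$, so the $\kappa_r$ are multiples of $|\la e,\cdot\ra|$. The chart maps $\tau$ into $E_0$ by $x=b-w$. Since $w_3$ is strictly monotone on $\Lambda_3$, the two directions of $\Lambda_3$ at $b$ can be scaled to have opposite nonzero classes modulo $\R e$. By proposition \ref{two}(a) they are opposite. So $\Lambda_3$ has no corner, and it is a segment. Let $\xi=(\xi_1,\xi_2,\xi_3)$ be its direction from $b_0$ to $b_*$, scaled so that $\xi_3=d$.

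\emph{The endpoint $b_0$.} Here $S=S_0=\{1,2\}$, and $O_{r_0}=I_{r_0}\setminus\{2\}$ has $d\ge2$ elements. Along $\Lambda_3$ we have $\bar w_{r_0}=w_3/d$, and the other means vanish. So the chart maps $b_0+s\xi$ to a ray in $(E_0\oplus E_{r_0})\setminus E_0$, on which
$$x_1-x_2=s(\xi_2-\xi_1-1).$$
By invariance, $\partial_eu$ vanishes on the $W_0$-orbit of this ray. Proposition \ref{two}(b) shows that its $E_0$-component is zero, that is,
\begin{equation}\label{end}
\xi_2-\xi_1=1.
\end{equation}
As the coordinates of $\xi$ have sum zero, $\xi=\big(-\frac{d+1}2,-\frac{d-1}2,d\big)$.

\emph{The endpoint $b_*$.} Here $S=S_0=\{1,2,3\}$, and $\Lambda_3$ is mapped into the ray through $x^{(3)}=\xi$. The transposition $(2\,3)$ belongs to $W$. It exchanges $\Lambda_2$ and $\Lambda_3$, and it fixes $\Lambda_1$ pointwise. So $\Lambda_2$ and $\Lambda_1$ have directions
$$x^{(2)}=\big(-\tfrac{d+1}2,\,d,\,-\tfrac{d-1}2\big),\qquad x^{(1)}\in\R\,(2,-1,-1).$$
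The three directions are pairwise non-parallel. By lemma \ref{model}, $\nabla'u$ is a positive multiple of $y^{(i)}$ on $\Lambda_i\setminus\{b_*\}$. Proposition \ref{three} gives $\xi_1=\xi_2$, which contradicts \eqref{end}.

This proves the first assertion. If $(X,L)$ had the strong comparison property, theorem B would place $\Gamma$ inside the piecewise-affine discriminant of the corresponding retraction, which we have just excluded.
\end{proof}

\begin{thebibliography}{AHJMM}

\bibitem[AH]{AH} R. Andreasson, J. Hultgren, \emph{Solvability of Monge-Amp\`ere equations and tropical affine structures on reflexive polytopes}, arXiv:2303.05276.

\bibitem[AHJMM]{AHJMM} R. Andreasson, J. Hultgren, M. Jonsson, E. Mazzon, N. McCleerey, \emph{Regularity of the solution to a real Monge-Amp\`ere equation on the boundary of a simplex}, arXiv:2403.01620.

\bibitem[BL]{BL} H. Blum, Y. Liu, \emph{Valuative independence for Calabi-Yau varieties}, arXiv:2604.27890.

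\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, M. Jonsson, \emph{Solution to a non-Archimedean Monge-Amp\`ere equation}, J. Amer. Math. Soc. 28 (2015).

\bibitem[Br]{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[BPS]{BPS} J. I. Burgos Gil, P. Philippon, M. Sombra, \emph{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).

\bibitem[Ca1]{Ca1} L. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992).

\bibitem[Ca2]{Ca2} L. Caffarelli, \emph{Boundary regularity of maps with convex potentials}, Comm. Pure Appl. Math. 45 (1992).

\bibitem[CLD]{CLD} A. Chambert-Loir, A. Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277.

\bibitem[CFT]{CFT} T. Collins, B. Firester, F. Tong, \emph{Optimal regularity of optimal transport and degenerations of convex cones}, arXiv:2609.37847.

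\bibitem[CT]{CT} T. Collins, F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.

\bibitem[DH]{DH} T. Delcroix, J. Hultgren, \emph{SYZ and optimal transport stability of Weyl polytopes}, arXiv:2406.02068.

\bibitem[Fi]{Fi} A. Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem[GY]{GY} K. Goto, Y. Yamamoto, \emph{Toric degenerations of Calabi-Yau complete intersections and metric SYZ conjecture}, arXiv:2407.09133.

\bibitem[HJMM]{HJMM} J. Hultgren, M. Jonsson, E. Mazzon, N. McCleerey, \emph{Tropical and non-Archimedean Monge-Amp\`ere equations for a class of Calabi-Yau hypersurfaces}, Adv. Math. 439 (2024).

\bibitem[JMPS]{JMPS} M. Jonsson, N. McCleerey, N. Patram, B. Scott, \emph{Singularities of the solution to a Monge-Amp\`ere equation on the boundary of the 3-simplex}, arXiv:2309.15263.

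\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244 (2006).

\bibitem[Li1]{Li1} Y. Li, \emph{Strominger-Yau-Zaslow conjecture for Calabi-Yau hypersurfaces in the Fermat family}, Acta Math. 229 (2022).

\bibitem[Li2]{Li2} Y. Li, \emph{Metric SYZ conjecture and non-Archimedean geometry}, Duke Math. J. 172 (2023).

\bibitem[Li3]{Li3} Y. Li, \emph{Valuative independence and metric SYZ conjecture}, arXiv:2605.00516.

\bibitem[Li4]{LiF} Y. Li, \emph{Metric SYZ conjecture for certain toric Fano hypersurfaces}, arXiv:2301.12983.

\bibitem[PS]{PS} L. Pille-Schneider, \emph{Hybrid toric varieties and the non-archimedean SYZ fibration on Calabi-Yau hypersurfaces}, arXiv:2210.05578.

\bibitem[Vil]{Vil} C. Vilsmeier, \emph{A comparison of the real and non-archimedean Monge-Amp\`ere operator}, Math. Z. 297 (2021).

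\bibitem[Ya1]{Ya1} Y. Yamamoto, \emph{Tropical contractions to integral affine manifolds with singularities}, arXiv:2105.10141.

\bibitem[Ya2]{Ya2} Y. Yamamoto, \emph{Non-archimedean SYZ fibrations via tropical contractions}, arXiv:2404.04972.

\end{thebibliography}
\end{document}
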